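# Second-Order Asymptotics for Hypersingular Riesz Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p>d\ge2$, the maximal Riesz polarization $M_n^p(A)$ of a $d$-dimensional set $A$ is known to be asymptotic to a constant multiple of $n^{p/d}$. We obtain a power-saving remainder for every $p>d$, and we find the next term, an explicit multiple of $n$, for $d<p<d+2/3$ on the unit sphere and for $d<p<d+1$ on the unit ball. On the ball the correction has exact order $n\log n$ when $p=d+1$, and is $O(n^{(p-1)/d})$ when $p>d+1$. The proofs rest on a comparison between optimal configurations and continuous densities. This comparison also yields expansions with further terms for Lipschitz domains and smooth closed manifolds.

## 1. Introduction

Let $A\subset\mathbb R^m$ be an infinite compact set and let $p>0$. A *configuration* $X$ is a finite collection of points, with repetitions allowed. Its potential and the *maximal Riesz polarization* of $A$ are
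$$U_X(y):=\sum_{x\in X}\frac1{|y-x|^p},\qquad M_n^p(A):=\max_{X\subset A,\ \#X=n}\ \min_{y\in A}U_X(y).$$
Throughout, $d\ge2$ and $p>d$. The symbols $|E|$ and $dz$ refer to $d$-dimensional Hausdorff measure, normalized to agree with Lebesgue measure on $\mathbb R^d$. We write $\mathbb S^d\subset\mathbb R^{d+1}$ for the unit sphere, $\mathbb B^d\subset\mathbb R^d$ for the closed unit ball, and $\beta_d:=|\mathbb B^d|$.

Erdélyi and Saff [ES-13, Theorems 3.1 and 3.2] proved that $M_n^p(\mathbb S^d)$ and $M_n^p(\mathbb B^d)$ have order $n^{p/d}$, and conjectured that the leading coefficient exists. Borodachov, Hardin, Reznikov, and Saff confirmed this.

**Theorem 1.1** ([BHRS-18]). *There is a constant $\sigma_{p,d}\in(0,\infty)$ such that*
$$M_n^p(A)=\sigma_{p,d}\,(n/|A|)^{p/d}+o(n^{p/d})$$
*for every compact subset $A$ of a $d$-dimensional $C^1$-manifold with $|A|>0$ whose relative boundary has measure zero.*

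The hypotheses on $A$ were weakened in [HPS-22] and [ARVW-22]. To our knowledge, neither a rate of convergence nor a second term has been obtained for any $p>d\ge2$. For the leading term when $p=d$ see [ES-13] and [BB-14]. Second-order estimates for $p<d$ are studied in [BMMS-23] and [BKMS-26].

We shall prove that
$$M_n^p(\mathbb S^d)=\sigma_{p,d}\,(n/|\mathbb S^d|)^{p/d}+W_p(\mathbb S^d)\,n+O\big(n^{(p-2/3)/d}\big),\qquad d<p<d+\tfrac23,$$
where $W_p(\mathbb S^d)$ is the analytic continuation of the Wiener constant. On the circle the corresponding term follows from the optimality of equally spaced points [HKS-13] and the expansions in [BHS-09]. A continuation principle of the same kind was conjectured for minimal energy in [BHS-12]. Our argument does not require knowing $\sigma_{p,d}$ or the optimal configurations.

Section 2 contains the comparison theorem and its consequence for general sets. Section 3 treats the sphere and the ball. In Section 4 we develop the tools, and Sections 5 and 6 contain the proofs.

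Subdivision into nearly flat pieces is the method of [HS-05] and [BHRS-18]. Correcting a configuration near the boundary of a piece is in the spirit of screening for Riesz gases [PS-17]. The new ingredient is a bound for the cost of this correction that remains of surface order for $d<p<d+1$, where the interaction between adjacent pieces is of larger order.

We use two results on polarization: Theorem 1.1 for the cube, and the fact that optimal $n$-point configurations on $[0,1]^d$ have covering radius $O(n^{-1/d})$ ([RSV-18]; see also [ARVW-22]). The latter is essential only for (3.5) and Remark 2.

## 2. Polarization asymptotics via comparison with a density

We put
$$\alpha:=p-d,\qquad \rho:=\sigma_{p,d}^{-d/p},\qquad k(x):=\min\{1,|x|^{-p}\},\qquad \kappa:=\int_{\mathbb R^d}k(z)\,dz.$$
Let $N(A)$ be the least cardinality of a configuration $X\subset A$ with $U_X\ge1$ on $A$. By scaling,
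$$M_n^p(A)\ge L^p\iff N(LA)\le n. \tag{2.1}$$
Thus Theorem 1.1 gives
$$N([0,\Lambda]^d)=(\rho+o(1))\Lambda^d,\qquad\Lambda\to\infty. \tag{2.2}$$

In the next theorem, $w$ is a trial density and $\ell(x)$ is a length on which $A$ is nearly flat and $w$ is nearly constant.

**Theorem 2.1.** *Let $A\subset\mathbb R^m$ be compact and let $K\ge2$. Let $w:A\to[1/K,K]$ be Borel, and let $\ell:A\to[1,\infty)$ be Lipschitz with constant $1/100$. Suppose that the following hold for every $x\in A$.*

*(H1) $|A\cap B(x,t)|\le Kt^d$ for all $t>0$, and $|A\cap B(x,t)|\ge t^d/K$ for $0<t\le\ell(x)$.*

*(H2) If $\ell(x)\ge K$, there is a bi-Lipschitz map $\varphi_x:A\cap B(x,10\ell(x))\to\mathbb R^d$ with constant $1+K/\ell(x)$ and $\varphi_x(x)=0$, whose image contains $B(0,5\ell(x))$.*

*(H3) $|w(y)-w(x)|\le K/\ell(x)$ for $y\in A\cap B(x,10\ell(x))$.*

*(H4) $\displaystyle\Big|\sigma_{p,d}\,w(x)^{p/d}-\kappa w(x)+\int_Ak(x-z)w(z)\,dz-1\Big|\le K/\ell(x)$.*

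*Then, with $C$ depending only on $p,d,m,K$,*
$$\Big|N(A)-\int_Aw(x)\,dx\Big|\le C\int_A\frac{dx}{\ell(x)}.$$

We apply this to two classes of sets. A *domain* will mean the closure of a bounded Lipschitz domain in $\mathbb R^d$. A *closed manifold* will mean a compact $d$-dimensional $C^\infty$-submanifold of $\mathbb R^m$ without boundary. For $\alpha<1$ and $x$ not on the boundary, set
$$g_A(x):=\lim_{\delta\to0}\Big(\int_{A\setminus B(x,\delta)}\frac{dz}{|x-z|^p}-\frac{d\beta_d}{\alpha}\,\delta^{-\alpha}\Big).$$
The integral $\int_Ag_A$ is the regularized Riesz energy of $A$ studied in [OS-18]. For a domain it is minus the fractional perimeter:
$$\int_Ag_A=-\int_A\int_{\mathbb R^d\setminus A}\frac{dz\,dx}{|x-z|^p}. \tag{2.3}$$

**Theorem 2.2.** *Let $\theta:=\min\{1,(1+\alpha)/2\}$ if $A$ is a domain, and $\theta:=\min\{2/3,(1+\alpha)/2\}$ if $A$ is a closed manifold. Let $J\ge0$ be the largest integer with $J\alpha<\theta$. There are constants $c_j=c_j(A,p)$ such that*
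$$M_n^p(A)=\sigma_{p,d}\Big(\frac n{|A|}\Big)^{p/d}+\sum_{j=1}^Jc_j\,n^{(p-j\alpha)/d}+O\big(n^{(p-\theta)/d}\big),$$
*with an additional factor $\log n$ in the remainder if $\theta=1$. When $J\ge1$, that is, for $p<d+1$ on domains and $p<d+2/3$ on closed manifolds, the term with $j=1$ is*
$$\frac n{|A|^2}\int_Ag_A(x)\,dx.$$

## 3. Second-order asymptotics for the unit sphere and unit ball

Let
$$W_p(\mathbb S^d):=2^{d-p-1}\frac{\Gamma(\frac{d+1}2)\,\Gamma(\frac{d-p}2)}{\sqrt\pi\,\Gamma(d-\frac p2)}.$$
For exponents below $d$ this is the mean value of $|x-y|^{-p}$ on the sphere [ES-13, (3.2)]. For $d<p<d+2$ it is negative.

**Theorem 3.1.** *For the sphere $\mathbb S^d$ we have*
$$M_n^p(\mathbb S^d)=\sigma_{p,d}\Big(\frac n{|\mathbb S^d|}\Big)^{p/d}+W_p(\mathbb S^d)\,n+O\big(n^{(p-2/3)/d}\big),\qquad d<p<d+\tfrac23; \tag{3.1}$$
$$M_n^p(\mathbb S^d)=\sigma_{p,d}\Big(\frac n{|\mathbb S^d|}\Big)^{p/d}+O\big(n^{(p-2/3)/d}\big),\qquad p\ge d+\tfrac23. \tag{3.2}$$

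**Theorem 3.2.** *Let $\Delta_n:=\sigma_{p,d}(n/\beta_d)^{p/d}-M_n^p(\mathbb B^d)$. As $n\to\infty$,*
$$\Delta_n=\frac{2^{d-p}\,d\,\Gamma(\frac d2+1)\,\Gamma(\frac{d+1-p}2)}{(p-d)\sqrt\pi\,\Gamma(d+1-\frac p2)}\;n+O\big(n^{2-p/d}+n^{(p+d-1)/(2d)}\big),\qquad d<p<d+1; \tag{3.3}$$
$$\Delta_n\asymp n\log n,\qquad p=d+1; \tag{3.4}$$
$$\Delta_n=O\big(n^{(p-1)/d}\big),\qquad p>d+1. \tag{3.5}$$

**Remark 1.** The remainders in (3.1) and (3.3) are $o(n)$. By (3.4), the linear second term on the ball does not persist at $p=d+1$.

**Remark 2.** For $p>d+1$ the order in (3.5) is attained by the cube:
$$\sigma_{p,d}\,n^{p/d}-M_n^p([0,1]^d)\asymp n^{(p-1)/d}.$$
This is proved at the end of Section 6.

Our results leave the value of $\sigma_{p,d}$ undetermined, and they give no second term on the sphere for $p\ge d+2/3$. The exponent $2/3$ arises from cutting a sphere of radius $L$ into pieces of diameter $\ell$. The cuts have relative cost $O(1/\ell)$, and flattening the pieces has relative cost $O(\ell^2/L^2)$.

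**Problem.** *For which $d$ and $p$ can $2/3$ be replaced by a larger number in Theorem 3.1?*

## 4. Cutting and pasting configurations

In this section $(A,w,\ell)$ is either as in Theorem 2.1 or *flat*. The latter means that $A=\mathbb R^d$, $w\equiv\rho$, and $\ell\ge1$ is constant. Sets and test functions are Borel. Positive constants $c,C$ depend only on $p,d,m,K$, while $C_\varepsilon$ may also depend on $\varepsilon\in(0,1)$. A configuration is an *$R$-net* for a set if every point of the set is within distance $R$ of it. We put
$$\gamma:=\alpha/p\in(0,1),\qquad a:=1-\gamma/2.$$

For a bounded set $D\subset A$ let
$$T_D(y):=1-\int_{A\setminus D}k(y-z)w(z)\,dz.$$
We say that $X\subset D$ *serves* $D$ if $U_X\ge T_D$ on $D$. The *discrepancy* of $X$ on $D$ is the signed measure $\nu=\sum_{x\in X}\delta_x-w\,dz|_D$. Every $1$-net for $D$ contained in $D$ serves $D$. A configuration serves a compact $A$ exactly when $U_X\ge1$ on $A$.

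Let $\nu$ be a signed measure on a bounded set $\Omega\subset A$, and let $r$ be a function with $1\le r\le\ell$. We define $\|\nu\|_{r,\ell}$ as the supremum of $\int F\,d\nu$ over all functions $F$ on $\Omega$ satisfying
$$|F|\le r^{-\gamma},\qquad |F(z)-F(z')|\le(1+|z-z'|)^a\big(u(z)+u(z')\big),\qquad u:=r^{-1-\gamma/2}+\ell^{-1}. \tag{4.1}$$
The second condition is modelled on Hajłasz's pointwise gradients [H-96]. We abbreviate
$$\|\nu\|_\ell:=\|\nu\|_{\ell,\ell},\qquad [\nu]_D:=\|\nu|_D\|_{r_D,\ell},\qquad r_D(y):=\min\{\ell(y),\,1+\operatorname{dist}(y,A\setminus D)\}.$$

We consider only partitions of $A$ for which every ball $B(y,\ell(y))$, $y\in A$, meets at most $C$ cells. Given such a partition, $D(y)$ denotes the cell containing $y$, and $r(y):=r_{D(y)}(y)$. The function $r$ is $1$-Lipschitz, and
$$\max\{r(y),r(z)\}\le1+|y-z|\qquad\text{if }D(y)\ne D(z). \tag{4.2}$$
We have
$$\|\nu\|_\ell\le\|\nu\|_{r,\ell}\le|\nu|(\Omega),\qquad \|\nu\|_\ell\le\sum_D\|\nu|_{D\cap\Omega}\|_\ell,\qquad \|\nu\|_{r,\ell}=\sum_D\|\nu|_{D\cap\Omega}\|_{r,\ell}. \tag{4.3}$$
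For the equality, note that $r^{-\gamma}\le r^au$. By (4.2), test functions chosen separately on the cells therefore combine to a function satisfying (4.1).

**Lemma 4.1.** *Suppose that a random partition, taking finitely many values, satisfies*
$$\mathbb P(r(z)\le s)\le Cs/\ell(z),\qquad z\in A,\ s\ge1. \tag{4.4}$$
*Then $\mathbb E\,r^{-1-\gamma}\le C/\ell$, and $\mathbb E\|\nu\|_{r,\ell}\le C\|\nu\|_\ell$ for every fixed $\nu$.*

*Proof.* Summing over dyadic values of $s$ gives $\mathbb E\,r^{-\gamma}\le C\ell^{-\gamma}$ and $\mathbb E\,r^{-1-\gamma/2}\le C/\ell$. Choose a nearly extremal test function for each partition. Their expectation, divided by $C$, is a test function for $\|\nu\|_\ell$. ∎

Write $\Omega^+:=A\cap\bigcup_{y\in\Omega}B(y,\ell(y))$. The next lemma counts the points needed to make up a given shortfall of potential.

**Lemma 4.2.** *Fix a partition, a bounded set $\Omega\subset A$, and a bounded function $e\ge0$ on $\Omega$. There are finitely many points $z_i\in\Omega$ such that, with $r_i:=r(z_i)$,*
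$$\sum_i\frac{r_i^d}{(s+r_i+|z-z_i|)^{d+\lambda}}\le C_\lambda s^{-\lambda},\qquad z\in A,\ s,\lambda>0, \tag{4.5}$$
*and, for each $\varepsilon$, a configuration $Y\subset\Omega$ with $U_{Y\cap D(y)}(y)\ge e(y)$ on $\Omega$ and*
$$\#Y\le C_\varepsilon\int_{\Omega^+}r^{-1-\gamma}+\varepsilon\sum_ir_i^{p-\gamma}e(z_i).$$

*Proof.* For each cell $D$, choose a maximal family of disjoint balls $B(y_i,r(y_i)/10)$ centered in $D\cap\Omega$. Since $r$ is $1$-Lipschitz, the sets $P_i:=D\cap\Omega\cap B(y_i,r(y_i)/4)$ cover $D\cap\Omega$. Choose $z_i\in P_i$ with $e\le2e(z_i)$ on $P_i$.

Taken over all cells, the sets $B_i:=A\cap B(y_i,r(y_i)/10)$ have bounded overlap. They satisfy $B_i\subset B(z_i,r_i/2)$ and $|B_i|\ge cr_i^d$. The sum in (4.5) is therefore at most $C\int_A(s+|y-z|)^{-d-\lambda}dy$, and (4.5) follows from (H1).

Let $h_i:=\delta r_i^{1-1/p}$ with $0<\delta<1/2$. By (H1), $P_i$ contains an $h_i$-net with at most $C(r_i/h_i)^d$ points. Put each of these points into $Y$ with multiplicity $\lceil2e(z_i)h_i^p\rceil$. This gives the required potential, and
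$$\#Y\le C\sum_i\big(\delta^{-d}r_i^{1-\gamma}+\delta^\alpha r_i^{p-\gamma}e(z_i)\big).$$
Since $d\ge2$, we have $r_i^{1-\gamma}\le C\int_{B_i}r^{-1-\gamma}$. It remains to take $\delta$ small. ∎

**Lemma 4.3.** *Fix a partition and a bounded set $\Omega\subset A$, and let $X\subset\Omega$ have discrepancy $\nu$ on $\Omega$. There is a configuration $Y\subset\Omega$ with*
$$\#Y\le\varepsilon\|\nu\|_{r,\ell}+C_\varepsilon\int_{\Omega^+}r^{-1-\gamma} \tag{4.6}$$
*and the following properties.*

*(i) If $X$ serves $\Omega$, then $(X\cup Y)\cap D$ serves $D\cap\Omega$ for every cell $D$.*

*(ii) If $X\cap D$ serves $D\cap\Omega$ for every cell $D$, then $X\cup Y$ serves $\Omega$.*

*Proof.* For $y\in\Omega$ and $D=D(y)$ put
$$e(y):=\int_{\Omega\setminus D}k(y-z)\,d\nu(z)=\sum_{x\in X\setminus D}k(y-x)+T_{D\cap\Omega}(y)-T_\Omega(y).$$
Since $T_\Omega\le1$, the inequality $U_X(y)\ge T_\Omega(y)$ is unaffected if terms of $U_X$ are truncated at $1$. It is thus equivalent to $U_{X\cap D}(y)+e(y)\ge T_{D\cap\Omega}(y)$. Hence (i) and (ii) hold for the configuration $Y$ that Lemma 4.2 associates with $|e|$.

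We have $\sum_ir_i^{p-\gamma}|e(z_i)|=\int F\,d\nu$, where
$$F(z):=\sum_{i:\ D(z_i)\ne D(z)}\operatorname{sgn}e(z_i)\;r_i^{p-\gamma}\,k(z_i-z).$$
It suffices to show that $F/C$ satisfies (4.1). By (4.2) and $\alpha>\gamma$, the $i$-th term is at most $Cr_i^d(r(z)+r_i+|z-z_i|)^{-d-\gamma}$ in modulus. So (4.5) gives $|F|\le Cr^{-\gamma}$.

Suppose that $D(z)=D(z')$ and $|z-z'|\le r(z)/4$. The same argument, with $|\nabla k(x)|\le C(1+|x|)^{-p-1}$, gives
$$|F(z)-F(z')|\le C|z-z'|\,r(z)^{-1-\gamma}\le C|z-z'|^a\,r(z)^{-1-\gamma/2}.$$
In all other cases $r(z),r(z')\le5(1+|z-z'|)$, and the required estimate follows from $|F|\le Cr^{-\gamma}\le Cr^au$. ∎

For the rest of this section the setting is flat. Let $\Omega_\Lambda:=[0,\Lambda)^d$. We record two consequences of (2.2). First, uniformly in $X$,
$$X\text{ serves }\Omega_\Lambda\quad\Longrightarrow\quad\#X\ge(\rho-o(1))\Lambda^d. \tag{4.7}$$
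Indeed, $U_X\ge1-o(1)$ on the concentric cube of side $\Lambda-2\sqrt\Lambda$. Nearest-point projection of $X$ onto that cube does not decrease the potential there, and we may then rescale and use (2.2).

Second, $\Omega_\Lambda$ is served by an $R_0$-net with $(\rho+o(1))\Lambda^d$ points, where $R_0=R_0(p,d)\ge1$. To obtain it, take an optimal configuration of $N([0,\Lambda-1]^d)$ points on $[0,\Lambda-1]^d$, apply the covering theorem quoted in Section 1, and add a $1$-net for the remaining layer.

The next lemma shows that a serving configuration with few points is evenly distributed.

**Lemma 4.4.** *Let $\ell\ge1$, and let $\Lambda$ be sufficiently large in terms of $\ell$. If $X$ serves $\Omega=\Omega_\Lambda$ and has discrepancy $\nu$, then*
$$c\|\nu\|_\ell\le\nu(\Omega)+C\Lambda^d/\ell.$$

*Proof.* Suppose first that a configuration with discrepancy $\mu$ serves a half-open cube $Q$ of side $t\ge1$. Tile $\Omega_{nt}$ by translates of $Q$ carrying this configuration. Apply Lemma 4.3(ii) with $t$ in place of $\ell$, and let $n\to\infty$ in (4.7). This gives
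$$\mu(Q)\ge-\varepsilon[\mu]_Q-C_\varepsilon t^{d-1}, \tag{4.8}$$
where $[\mu]_Q$ is formed with the scale $t$.

Let $\Theta$ be the supremum of $\int F\,d\nu$ over all $F$ with
$$|F|\le\ell^a,\qquad |F(z)-F(z')|\le(1+|z-z'|)^a.$$
Then $\Theta<\infty$, and $\|\nu\|_t\le4\Theta/t$ for $1\le t\le\ell$.

Let $2^q\le\ell<2^{q+1}$, and choose $v$ uniformly from $\{0,\dots,2^q-1\}^d$. For $t=1,2,4,\dots,2^q$, partition $\mathbb R^d$ into half-open cubes $Q$ with vertices in $v+t\mathbb Z^d$. These partitions are nested, and each satisfies (4.4) with the scale $t$.

Apply Lemma 4.3(i) at scale $t$, and then (4.8) to each cube $Q\subset\Omega$. We obtain
$$\nu(Q)\ge-2\,\#(Y\cap Q)-\varepsilon[\nu]_Q-C_\varepsilon t^{d-1}.$$
For the other cubes we use $\nu(Q\cap\Omega)\ge-\rho|Q\cap\Omega|$. These sets have total volume at most $Ct\Lambda^{d-1}$, which is at most $C\Lambda^d/t$ if $\Lambda\ge\ell^2$. Now
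$$S_t:=\sum_Q|\nu(Q\cap\Omega)|=\nu(\Omega)+2\sum_Q\nu(Q\cap\Omega)_-.$$
Hence (4.3), (4.6), and Lemma 4.1 give
$$\mathbb E\,S_t\le\nu(\Omega)+(C\varepsilon\Theta+C_\varepsilon\Lambda^d)/t.$$

We finish with the usual dyadic telescoping argument (cf. [D-69]). Let $F$ be as in the definition of $\Theta$. Define $F_t$ on each nonempty $Q\cap\Omega$ as the value of $F$ at one point of that set. Then $|F-F_1|\le C$, $|F_t-F_{2t}|\le Ct^a$, and $|F_{2^q}|\le\ell^a$. Consequently
$$\Theta\le C|\nu|(\Omega)+C\sum_tt^aS_t.$$
We take expectations and use $|\nu|(\Omega)=\nu(\Omega)+2\rho\Lambda^d$ and $a<1$. This yields
$$\Theta\le C\ell^a\nu(\Omega)_++C\varepsilon\Theta+C_\varepsilon\Lambda^d.$$
Fix $\varepsilon$ with $C\varepsilon\le1/2$. Then $\|\nu\|_\ell\le4\Theta/\ell\le C(\nu(\Omega)_++\Lambda^d/\ell)$. Finally, $\nu(\Omega)_+\le\nu(\Omega)+\Lambda^d/\ell$ for large $\Lambda$, by (4.7). ∎

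Call $D\subset\mathbb R^d$ an *$\ell$-cell with constant $K'$* if $D\subset B(0,K'\ell)$ and
$$|\{z:\operatorname{dist}(z,\partial D)\le s\}|\le K's\,\ell^{d-1},\qquad1\le s\le\ell.$$

**Lemma 4.5.** *Let $D$ be an $\ell$-cell. The following hold, with constants depending also on $K'$.*

*(a) $D$ is served by an $R_0$-net whose discrepancy satisfies $\nu(D)+[\nu]_D\le C\ell^{d-1}$.*

*(b) The discrepancy of every configuration serving $D$ satisfies*
$$c\|\nu\|_\ell\le\nu(D)+\varepsilon[\nu]_D+C_\varepsilon\ell^{d-1}.$$

*Proof.* Let $h:=\lceil(2K'+1)\ell\rceil$.

(a) For large $\Lambda$, take an $R_0$-net $X_0$ that serves $\Omega_\Lambda$ and has discrepancy $\nu_0$ with $\nu_0(\Omega_\Lambda)\le\Lambda^d/\ell$. By Lemma 4.4, $\|\nu_0\|_\ell\le C\Lambda^d/\ell$.

Choose $v$ uniformly from $\{0,\dots,h-1\}^d$. Partition $\mathbb R^d$ into the copies $D+v+hj$, $j\in\mathbb Z^d$, and the complement of their union. Counting lattice points shows that (4.4) holds. It also shows that a fixed point lies in some copy with probability at most $(|D|+C\ell^{d-1})/h^d$.

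Take $Y$ from Lemma 4.3 with $\varepsilon=1/2$. Each copy $D^*\subset\Omega_\Lambda$ is served by $X^*:=(X_0\cup Y)\cap D^*$. If $\nu^*$ is the discrepancy of $X^*$, then
$$\#X^*+[\nu^*]_{D^*}\le\#(X_0\cap D^*)+[\nu_0]_{D^*}+2\,\#(Y\cap D^*).$$
By (4.3), (4.6), and Lemma 4.1, the sum over these copies has expectation at most $(\Lambda/h)^d(\rho|D|+C\ell^{d-1})$. There are $(1+o(1))(\Lambda/h)^d$ such copies. So for large $\Lambda$ one of them satisfies the inequality in (a). Finally, add a $1$-net for the points of that copy within distance $R_0$ of its boundary. This takes $O(\ell^{d-1})$ points and produces an $R_0$-net.

(b) Let $Q:=[-h/2,h/2)^d$ and $D':=Q\setminus D$. Then $D'$ is an $\ell$-cell with a larger constant. Serve it as in (a), with discrepancy $\nu'$. Repeat the two configurations periodically on a cube $\Omega$ of side $nh$. Lemma 4.3(ii) completes them to a configuration serving $\Omega$, with discrepancy $\tilde\nu$, by adding
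$$\#Y\le n^d\big(\varepsilon[\nu]_D+\varepsilon[\nu']_{D'}+C_\varepsilon\ell^{d-1}\big)$$
points.

Let $F$ be a test function for $\|\nu\|_\ell$ on $D$, and repeat it on the copies of $D$. These copies are at mutual distance at least $\ell$, so $|F(y)-F(z)|\le4(1+|y-z|)^a/\ell$ on their union. At the other points $z$, use the McShane extension
$$\inf_y\big(F(y)+4(1+|y-z|)^a/\ell\big),$$
truncated at $\pm\ell^{-\gamma}$. Half of the resulting function is a test function for $\|\tilde\nu\|_\ell$. Hence
$$n^d\|\nu\|_\ell\le2\|\tilde\nu\|_\ell+2n^d[\nu']_{D'}+\#Y.$$
Multiply by a small constant $c$, and apply Lemma 4.4 with $n$ large. Since $\tilde\nu(\Omega)=n^d(\nu(D)+\nu'(D'))+\#Y$, we get
$$c\|\nu\|_\ell\le\nu(D)+2\varepsilon[\nu]_D+\nu'(D')+\big(\tfrac12+2\varepsilon\big)[\nu']_{D'}+C_\varepsilon\ell^{d-1}.$$
For $\varepsilon\le1/4$, the two terms involving $\nu'$ have sum at most $C\ell^{d-1}$ by (a). This proves (b). ∎

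## 5. Proof of Theorem 2.1

Put $E:=\int_Adx/\ell(x)$.

*Step 1: a random partition.* Choose a maximal family of disjoint balls $B(x_j,\ell_j/3)$, where $x_j\in A$ and $\ell_j:=\ell(x_j)$. The balls $B(x_j,\ell_j)$ cover $A$, and the balls $B(x_j,10\ell_j)$ have bounded overlap. By (H1), $\sum_j\ell_j^{d-1}\le CE$. Choose $R_j$ uniformly among the integers in $[\ell_j,2\ell_j]$, and set
$$D_j:=\big(A\cap B(x_j,R_j)\big)\setminus\bigcup_{i<j}B(x_i,R_i).$$
If $r(z)\le s<\ell(z)$, then $\big||z-x_i|-R_i\big|\le s$ for one of the boundedly many $i$ with $z\in B(x_i,4\ell_i)$. Thus (4.4) holds.

*Step 2: estimates on one cell.* Fix the radii, and write $D=D_j$, $x=x_j$, $l=\ell_j$. We claim that some configuration serving $D$ has
$$\nu(D)+c[\nu]_D\le Cl^{d-1}, \tag{5.1}$$
and that every configuration serving $D$ has
$$c\|\nu\|_\ell\le\nu(D)+\varepsilon[\nu]_D+C_\varepsilon l^{d-1}. \tag{5.2}$$
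If $l$ is at most a constant $l_0$, then a maximal $1$-separated subset of $D$ gives (5.1), and (5.2) follows from $\|\nu\|_\ell\le\nu(D)+2\int_Dw$. So assume that $l>l_0$, with $l_0$ to be chosen large.

Let $\varphi:=\varphi_x$ and $\lambda:=(w(x)/\rho)^{1/d}$. For $\tau\in[1/2,2]$ put
$$\psi:=\tau\lambda\varphi,\qquad D^\flat:=\psi(D).$$
The image of $\psi$ contains $B(0,5\tau\lambda l)$, and $D^\flat\subset B(0,3\tau\lambda l)$. Hence every point of $\partial D^\flat$ has the form $\psi(z)$, where $|z-x_i|=R_i$ for one of boundedly many $x_i\in B(x,5l)$. By (H2),
$$|\psi(z)-\psi(x_i)|=\tau\lambda R_i+O(1).$$
So $\partial D^\flat$ lies within distance $O(1)$ of boundedly many spheres of radius $O(l)$, and $D^\flat$ is an $l$-cell. Moreover $r_{D^\flat}(\psi(y))\asymp r_D(y)$ on $D$. Transport by $\psi$ therefore changes $\|\cdot\|_\ell$ and $[\,\cdot\,]_D$ by bounded factors.

For $y\in D$, hypotheses (H2)–(H4) and the identity $\sigma_{p,d}\,w(x)^{p/d}=\lambda^p$ give
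$$\begin{aligned}T_D(y)&=\sigma_{p,d}\,w(y)^{p/d}-\kappa w(y)+\int_Dk(y-z)w(z)\,dz+O(1/l)\\&=\lambda^p-w(x)\int_{\mathbb R^d\setminus\varphi(D)}k(\varphi(y)-z)\,dz+O(1/l).\end{aligned}$$
Put
$$I(y):=\rho\int_{\mathbb R^d\setminus\lambda\varphi(D)}|\lambda\varphi(y)-z|^{-p}\,dz.$$
If $r_D(y)$ exceeds a suitable constant $b$, then $I(y)\le1/2$, and the truncation in $k$ is inactive in the exterior integrals. For such $y$,
$$T_D(y)=\lambda^p(1-I(y))\big(1+O(1/l)\big),\qquad T_{D^\flat}(\psi(y))=1-\tau^{-\alpha}I(y).$$
For every $X\subset D$ we also have
$$U_{\psi(X)}(\psi(y))=(\tau\lambda)^{-p}\,U_X(y)\big(1+O(1/l)\big).$$
Choose first $C_1$ and then $l_0$ large. When $r_D(y)>b$, the last three identities give:

- for $\tau=1-C_1/l$, the inequality $U_X(y)\ge T_D(y)$ implies $U_{\psi(X)}(\psi(y))\ge T_{D^\flat}(\psi(y))$;
- for $\tau=1+C_1/l$, the converse implication holds.

The image of $\{y\in D:r_D(y)\le b\}$ lies within distance $O(1)$ of $\partial D^\flat$. So this set and its image each contain a $1$-net with $O(l^{d-1})$ points. After adding such a net, a serving configuration passes from $D$ to $D^\flat$ for the first value of $\tau$, and from $D^\flat$ to $D$ for the second.

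In both cases $\psi$ carries $w\,dz|_D$ to $\rho(1+O(1/l))\,dz|_{D^\flat}$. The two discrepancies thus correspond under $\psi$, up to a measure of total variation $O(l^{d-1})$. Parts (a) and (b) of Lemma 4.5 now give (5.1) and (5.2).

*Step 3: the upper bound.* By Lemma 4.1 we can choose the radii so that $\int_Ar^{-1-\gamma}\le CE$. Serve each $D_j$ as in (5.1), with discrepancy $\nu_j$. Lemma 4.3(ii), with $\Omega=A$ and $\varepsilon\le c$, gives
$$N(A)-\int_Aw\le\sum_j\big(\nu_j(D_j)+c[\nu_j]_{D_j}\big)+CE\le CE.$$

*Step 4: the lower bound.* Let $X$ serve $A$ and have discrepancy $\nu$. By Lemma 4.1 and Markov's inequality, we can choose the radii so that
$$\|\nu\|_{r,\ell}\le C\|\nu\|_\ell,\qquad\int_Ar^{-1-\gamma}\le CE.$$
Apply Lemma 4.3(i), and then (5.2) on each cell. Summing and using (4.3) and (4.6), we obtain
$$c\|\nu\|_\ell\le\nu(A)+\varepsilon\|\nu\|_{r,\ell}+C\,\#Y+C_\varepsilon E\le\nu(A)+C\varepsilon\|\nu\|_\ell+C_\varepsilon E.$$
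For a small fixed $\varepsilon$ it follows that
$$0\le\frac c2\,\|\nu\|_\ell\le\#X-\int_Aw+CE. \tag{5.3}$$
This completes the proof. ∎

## 6. Proofs of Theorems 2.2, 3.1, and 3.2

Constants in this section may depend on $A$. Let $L_n:=M_n^p(A)^{1/p}$, which tends to infinity. By (2.1), $N(L_nA)\le n<N(LA)$ for every $L>L_n$. Hence upper and lower bounds for $N(LA)$ that are continuous in $L$ also hold for $n$ when evaluated at $L=L_n$.

**Proof of Theorem 2.2.** Suppose for the moment that $J\ge1$, so that $\alpha<1$. Define
$$\mathcal Ku(x):=\int_A\frac{u(z)-u(x)}{|x-z|^p}\,dz+g_A(x)u(x).$$
We determine functions $v_j$ from the following identity of formal power series in $\zeta$:
$$\Big(1+\sum_{j\ge1}\zeta^jv_j\Big)^{p/d}+\zeta\,\mathcal K\Big(1+\sum_{j\ge1}\zeta^jv_j\Big)=1. \tag{6.1}$$
Thus $v_1=-(d/p)g_A$. For $j\ge2$, the function $v_j$ is a linear combination of $\mathcal Kv_{j-1}$ and of products of earlier $v_i$ whose indices add up to $j$. Only $j\le J+1$ will be needed. We set
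$$\zeta:=\rho L^{-\alpha},\qquad V:=\sum_{j=1}^J\zeta^jv_j,$$
with $V:=0$ if $J=0$. We apply Theorem 2.1 to $LA$ for large $L$.

*Closed manifolds.* In geodesic polar coordinates $z=\exp_x(s\omega)$, we have
$$|x-z|=s(1+O(s^2)),\qquad |x-z|^{-p}dz=s^{-1-\alpha}H(x,s,\omega)\,ds\,d\omega,$$
where $H$ is smooth and $H=1+O(s^2)$. For $\alpha<1$ it follows that $\mathcal K$ preserves $C^\infty(A)$, and that for smooth $u$,
$$\int_{LA}k(Lx-z)u(z/L)\,dz-\kappa u(x)=L^{-\alpha}\mathcal Ku(x)+O(1/L).$$
For $\alpha\ge2/3$ and $u=1$, the same coordinates show that the left side is $O(L^{-2/3})$.

Take $w(Lx):=\rho(1+V(x))$ and $\ell\equiv L^\theta$. Hypothesis (H1) is clear. Projection onto the tangent space has distortion $O(\ell^2/L^2)$, which gives (H2) since $\theta\le2/3$. The oscillation in (H3) is $O(\ell L^{-1-\alpha})$, which is $O(1/\ell)$ since $2\theta\le1+\alpha$. If $J\ge1$, then by (6.1) the error in (H4) is $O(L^{-(J+1)\alpha}+1/L)=O(1/\ell)$. If $J=0$, it is $O(L^{-2/3})=O(1/\ell)$.

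*Domains.* Let $\delta(x):=\operatorname{dist}(x,\partial A)$. Since $\partial A$ is Lipschitz,
$$\int_{A\cap B(x,s)\cap\{\delta\le h\}}\delta^{-\lambda}\le C_\lambda\,h^{1-\lambda}s^{d-1},\qquad0\le\lambda<1,\quad0<h\le Cs. \tag{6.2}$$
Let $\mathcal C_j$ be the class of functions that are smooth in the interior of $A$ and satisfy $|\nabla^iu|\le C_i\delta^{-j\alpha-i}$ for all $i\ge0$.

If $\alpha<1$ and $j\alpha<1$, then $\mathcal K$ maps $\mathcal C_j$ into $\mathcal C_{j+1}$. To see this, extend $u$ by zero, so that
$$\mathcal Ku(x)=\int_{\mathbb R^d}\frac{u(x+z)-u(x)}{|z|^p}\,dz.$$
Near a point $x_0$, split $u$ by a smooth cutoff that equals $1$ on $B(x_0,\delta(x_0)/4)$ and is supported in $B(x_0,\delta(x_0)/2)$. For the inner part, let the derivatives fall on the function. For the outer part, let them fall on the kernel, and use (6.2) on dyadic annuli. Both contributions to the $i$-th derivative are $O(\delta(x_0)^{-(j+1)\alpha-i})$. By induction, $v_j\in\mathcal C_j$ for $j\le J+1$.

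Write $t:=L\delta(x)$ and take
$$w(Lx):=\rho\big(1+\mathbf 1_{\{t\ge b\}}V(x)\big),\qquad\ell(Lx):=\max\{1,\,t^\theta/100\}.$$
Since $|\zeta^jv_j|\le Ct^{-j\alpha}$, a large constant $b$ ensures that $\rho/2\le w\le2\rho$. Hypotheses (H1) and (H2) are clear. So are (H3) and (H4) where $t$ is bounded.

For large $t$ we have $|\nabla w|\le Ct^{-1-\alpha}$, which gives (H3). If $J=0$, the error in (H4) is $O(t^{-\alpha})=O(t^{-\theta})$. If $J\ge1$, extend $w$ by zero and write the two linear terms in (H4) as
$$\int_{\mathbb R^d}\big(w(z)-w(Lx)\big)k(Lx-z)\,dz.$$
Removing the truncation in $k$ changes this by $O(t^{-1-\alpha})$. By (6.2), so does removing the factor $\mathbf 1_{\{t\ge b\}}$ from $w$. What remains is $\zeta\mathcal K(1+V)(x)$. By (6.1), the error in (H4) is therefore $O(t^{-(J+1)\alpha}+t^{-1-\alpha})=O(t^{-\theta})$.

*Conclusion.* For both classes of sets, Theorem 2.1 gives
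$$N(LA)=\rho L^d\Big(|A|+\sum_{j=1}^J\rho^jL^{-j\alpha}\int_Av_j+O(L^{-\theta})\Big), \tag{6.3}$$
with an additional factor $\log L$ in the remainder if $\theta=1$. Here the cutoff used for domains changes $\int w$ by only $O(L^{d-1})$.

Put $L=L_n$ and $h:=(n/(\rho|A|))^{1/d}$. Reverting the series, and recalling that $(J+1)\alpha\ge\theta$, we obtain
$$L_n^p=h^p\Big(1+\sum_{j=1}^Jb_jh^{-j\alpha}+O(h^{-\theta})\Big),\qquad b_1=-\frac pd\,\frac\rho{|A|}\int_Av_1=\frac\rho{|A|}\int_Ag_A,$$
with the same convention for $\theta=1$. Since $h^p=\sigma_{p,d}(n/|A|)^{p/d}$ and $\rho h^{p-\alpha}=n/|A|$, the theorem follows. ∎

**Proof of Theorem 3.1.** Formula (3.2) is contained in Theorem 2.2, so let $\alpha<2/3$. Integration with respect to chordal distance gives, for $x\in L\mathbb S^d$,
$$\int_{L\mathbb S^d}k(x-z)\,dz-\kappa=gL^{-\alpha}+O(L^{-2}),$$
where
$$g:=d\beta_d\Big(\int_0^2s^{d-1-p}\big((1-s^2/4)^{d/2-1}-1\big)\,ds+\frac{2^{d-p}}{d-p}\Big).$$
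As a function of $p$, this expression is meromorphic for $\operatorname{Re}p<d+2$. For $p<d$ it equals $\int_{\mathbb S^d}|y-z|^{-p}dz$, $y\in\mathbb S^d$. Hence $g=|\mathbb S^d|\,W_p(\mathbb S^d)$.

For large $L$, let $w=w(L)$ be the constant near $\rho$ satisfying
$$\sigma_{p,d}\,w^{p/d}+gL^{-\alpha}w=1. \tag{6.4}$$
Hypothesis (H3) is now trivial, and Theorem 2.1 applies with $\ell\equiv L^{2/3}$. At $L=L_n$ it yields
$$wL^d=\frac n{|\mathbb S^d|}\big(1+O(L^{-2/3})\big).$$
Multiplying (6.4) by $L^p$ gives $M_n^p(\mathbb S^d)=\sigma_{p,d}(wL^d)^{p/d}+g\,wL^d$, and (3.1) follows. ∎

**Proof of Theorem 3.2.** *The case $d<p<d+1$.* Let $f(s):=|\mathbb B^d\setminus(\mathbb B^d+z)|$ for $|z|=s$. Then $f'(s)=\beta_{d-1}(1-s^2/4)^{(d-1)/2}$ for $0<s<2$, and $f$ is constant for $s\ge2$. By (2.3) and integration by parts,
$$-\int_{\mathbb B^d}g_{\mathbb B^d}=d\beta_d\int_0^\infty\frac{f(s)}{s^{1+\alpha}}\,ds=\frac{d\beta_d\beta_{d-1}}{\alpha\,2^\alpha}\,\frac{\Gamma(\frac{1-\alpha}2)\,\Gamma(\frac{d+1}2)}{\Gamma(d+1-\frac p2)}.$$
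Dividing by $\beta_d^2$ and using Theorem 2.2, we obtain (3.3).

*The case $p=d+1$.* In view of (6.3), it suffices to prove that for large $L$,
$$N(L\mathbb B^d)\ge\rho\beta_dL^d+cL^{d-1}\log L. \tag{6.5}$$
The idea is to stretch a minimal configuration so that it serves a larger ball in the flat setting.

Let $A:=L\mathbb B^d$ and $t(x):=1+L-|x|$. Take $w\equiv\rho$ and $\ell\asymp t$ as in the proof of Theorem 2.2. Let $X$ realize $N(A)$ and have discrepancy $\nu$. By (5.3) and (6.3),
$$\|\nu\|_\ell\le CL^{d-1}\log L. \tag{6.6}$$
For a small constant $\eta>0$ define
$$\psi(x):=x+\eta\,\frac x{|x|}\log\frac{1+L}{t(x)},\qquad\psi(0):=0.$$
This is a bi-Lipschitz map of $A$ onto $D:=L'\mathbb B^d$, where $L':=L+\eta\log(1+L)$. Its derivative differs from the identity by at most $\eta/t$ in norm.

We integrate this bound along segments, using the concavity of $t$. The ratio $|\psi(x)-\psi(y)|/|x-y|$ is at most $1+2\eta/t(y)$ if $t(x)\ge t(y)/2$, and it is always at most $1+Ct(y)^{\gamma/2-1}$. Since $U_X\ge1$, it follows that
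$$U_{\psi(X)}(\psi(y))\ge1-\frac{2p\eta}{t(y)}-e(y),\qquad e(y):=Ct(y)^{\gamma/2-1}\sum_{x\in X,\ t(x)<t(y)/2}|x-y|^{-p}.$$
In the flat setting, $T_D(\psi(y))\le1-c/t(y)$, with $c$ independent of $\eta$. Fix $\eta$ so that $2p\eta\le c$.

Apply Lemma 4.2 to $2^pe$ and the partition of $A$ with a single cell, for which $r=\ell$. As $\psi$ is $2$-Lipschitz, $\psi(X\cup Y)$ serves $D$. In the sum defining $e(y)$ we have $|x-y|\ge t(y)/2>t(x)$. So (4.5) with $\lambda=1$ gives
$$\sum_ir_i^{p-\gamma}e(z_i)\le C\sum_{x\in X}t(x)^{-1-\gamma/2}\le C\big(L^{d-1}+\|\nu\|_\ell\big).$$
The last step uses that $c\,t^{-1-\gamma/2}$ is a test function for $\|\nu\|_\ell$. By (6.6),
$$\#Y\le C\varepsilon L^{d-1}\log L+C_\varepsilon L^{d-1}.$$

Let $\nu'$ be the discrepancy of $\psi(X\cup Y)$ on $D$. It differs from the image of $\nu$ under $\psi$ by a measure of total variation at most $\#Y+C\int_At^{-1}$. Regard $D$ as an $L$-cell. Since $r_D\circ\psi\asymp\ell$ and $\ell\le CL$, we have
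$$[\nu']_D\le C\|\nu\|_\ell+\#Y+CL^{d-1}\log L.$$
Lemma 4.5(b) now gives
$$\#X\ge\rho\beta_dL'^d-C\varepsilon L^{d-1}\log L-C_\varepsilon L^{d-1}.$$
Taking $\varepsilon$ small compared with $\eta$ proves (6.5), and hence (3.4).

*The case $p>d+1$.* We must show that $N(L\mathbb B^d)=\rho\beta_dL^d+O(L^{d-1})$. Here we compress a serving configuration near the boundary. For a large constant $b$ put
$$h(s):=\int_0^s\big(1-\min\{1,(b/t)^\alpha\}\big)\,dt.$$
Then $h=0$ on $[0,b]$, and $h(s)=s-O(1)$ because $\alpha>1$.

By Lemma 4.5(a), there is an $R_0$-net $X$ for $L\mathbb B^d$ with at most $\rho\beta_dL^d+CL^{d-1}$ points and with
$$U_X(y)\ge1-C(L-|y|)^{-\alpha}.$$
Let $\Phi$ be the radial map that replaces $|x|$ by $h(L)-h(L-|x|)$. It increases neither norms nor differences of norms, so it is $1$-Lipschitz.

Suppose that $s:=L-|y|\ge b$. Choose $x\in X$ within distance $R_0$ of the point obtained by moving $y$ a distance $R_0+1$ toward the boundary. Then $|x|-|y|\ge1$ and $|x-y|\le2R_0+1$, and the law of cosines gives
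$$|\Phi(x)-\Phi(y)|^2\le|x-y|^2-(b/s)^\alpha.$$
Therefore, with $c$ independent of $b$,
$$U_{\Phi(X)}(\Phi(y))\ge U_X(y)+c\,(b/s)^\alpha. \tag{6.7}$$
For large $b$ the right side is at least $1$. The points $\Phi(y)$ with $s\ge b$ fill the ball $h(L)\mathbb B^d$. This proves $N(L\mathbb B^d)\le\rho\beta_dL^d+CL^{d-1}$.

For the lower bound, let $Q:=[-2L,2L]^d$ and apply Lemma 4.5(a) to $D:=Q\setminus B(0,L)$. We get an $R_0$-net $X$ for $D$ with $\#X\le\rho|D|+CL^{d-1}$ and
$$U_X(y)\ge1-C\operatorname{dist}(y,\partial Q)^{-\alpha}-C(|y|-L)^{-\alpha}.$$
We apply two $1$-Lipschitz maps in turn.

The first replaces each coordinate $x_i$ by $\operatorname{sgn}(x_i)\big(h(2L)-h(2L-|x_i|)\big)$. It maps $Q$ onto a cube $Q_1$ and does not increase norms. The argument for (6.7), applied in the direction of the nearest face, removes the first error term. The image of $X$ is thus an $R_0$-net for $Q_1\setminus B(0,L)$, and its potential there is at least $1-C(|y|-L)^{-\alpha}$.

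The second map is radial. It fixes $B(0,L)$ and replaces $|x|$ by $L+h(|x|-L)$ elsewhere. The argument for (6.7), applied toward the origin, removes the remaining error term. The potential is now at least $1$ on $Q_2\setminus B(0,L)$, where $Q_2$ is a concentric cube of side $4L-O(1)$.

Add a minimal configuration for $L\mathbb B^d$, and project all points onto $Q_2$. Tiling and (2.2) show that $N(Q_2)\ge\rho|Q_2|$. Hence
$$\rho|Q_2|\le N(L\mathbb B^d)+\rho|D|+CL^{d-1},$$
which gives $N(L\mathbb B^d)\ge\rho\beta_dL^d-CL^{d-1}$. This proves (3.5). ∎

**Proof of Remark 2.** Lemma 4.5(a) and the coordinatewise map above give $N([0,L]^d)\le\rho L^d+CL^{d-1}$.

For the reverse estimate, repeat a minimal configuration for $[0,L]^d$ with period $L+\delta$ in each coordinate, where $(1+\delta\sqrt d)^p=2$. A point in a gap is within distance $\delta\sqrt d$ of at least two of the cubes. Since $k(x+z)\ge(1+|z|)^{-p}k(x)$, each of these cubes contributes at least $1/2$ to the potential at that point. Applying (2.2) to a large block of cubes gives $N([0,L]^d)\ge\rho(L+\delta)^d$. Thus $N([0,L]^d)-\rho L^d\asymp L^{d-1}$, and the assertion follows on taking $L=L_n$. ∎
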